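\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Exp}{\mathsf{E}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\cl}{cl}

\title{Counting Partial Steiner Systems and $d$-Partitions:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the estimates of Van der Hofstad, Pendavingh, and Van der Pol for the numbers of partial Steiner systems, $d$-partitions, and matroids of fixed rank. The same proof gives the sharp rank-3 estimate of Kwan, Sah, and Sawhney. The upper bounds rest on one application of Jensen's inequality, and the lower bounds on a second-moment computation.
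\end{abstract}

\section{Introduction}

\subsection{Blocks, partitions, and paving matroids}

A family of $t$-subsets of an $n$-set, called blocks, is a \emph{partial Steiner system} with parameters $(n,d,t)$ if no $d$-set lies in two blocks. A \emph{$d$-partition} of a set is a family of two or more blocks, of arbitrary sizes not less than~$d$, such that every $d$-subset lies in exactly one block. For $d<t<n$, a partial Steiner system becomes a $d$-partition once its uncovered $d$-sets are added as blocks.

A matroid of rank $r$ is \emph{paving} if all its $(r-1)$-sets are independent. The $(r-1)$-partitions are precisely the families of hyperplanes of paving matroids of rank~$r$ (see~\cite[Section~2.1]{Oxley}). A paving matroid is \emph{sparse paving} if no hyperplane has more than $r$ elements, so these matroids correspond to partial Steiner systems with parameters $(n,r-1,r)$.

We write $s(n,r)$, $p(n,r)$, and $m(n,r)$ for the numbers of sparse paving, paving, and arbitrary matroids of rank~$r$ on $[n]=\{1,\dots,n\}$. We write $s_k(n,r)$ for the number of those paving matroids whose hyperplanes all have size $r-1$ or $r+k$.

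\subsection{Asymptotic enumeration}

Pendavingh and Van der Pol~\cite{PP} showed that the logarithms of $s(n,r)$, $p(n,r)$, and $m(n,r)$ are all $\frac{1}{n-r+1}\binom nr(\ln n+O(1))$ for fixed $r\ge3$. Van der Hofstad, Pendavingh, and Van der Pol~\cite{HPP} determined the bounded term for $r\ge4$. We give a simpler proof of their results.

They first proved the upper bound in the following theorem. The equality is a case of a result of Bennett and Frieze~\cite[Theorem~4(b)]{BF}.

\begin{theorem}\label{thm:sk}
Fix $r\ge3$ and $k\ge0$, and let $Q=\binom{r+k}{k+1}$. Then
\[
\ln s_k(n,r)=\frac1Q\binom{n}{r-1}\left(\ln\binom{n-r+1}{k+1}+1-Q+o(1)\right)\qquad\text{as }n\to\infty.
\]
In particular, $\ln s(n,r)=\frac{1}{n-r+1}\binom nr\bigl(\ln(n-r+1)+1-r+o(1)\bigr)$.
\end{theorem}

Their main theorem says that allowing hyperplanes of all sizes does not change this estimate.

\begin{theorem}[\cite{HPP}]\label{thm:p}
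For fixed $r\ge4$,
\[
\ln p(n,r)=\frac{1}{n-r+1}\binom nr\bigl(\ln(n-r+1)+1-r+o(1)\bigr)\qquad\text{as }n\to\infty.
\]
\end{theorem}

In rank~3, they placed the constant between $-2$ and $0.35$. Kwan, Sah, and Sawhney later found its value. Our proof treats this case together with Theorem~\ref{thm:p}.

\begin{theorem}[\cite{KSS}]\label{thm:p3}
Let $c=\frac{\sqrt3}{2}-3+\ln\frac{1+\sqrt3}{2}\approx-1.822$. Then
\[
\ln p(n,3)=\frac{1}{n-2}\binom n3\bigl(\ln(n-2)+c+o(1)\bigr)\qquad\text{as }n\to\infty.
\]
\end{theorem}

\subsection{General matroids}

The estimates for paving matroids extend to all matroids by an inequality from~\cite{PP}, of which we also include a proof.

\begin{theorem}[\cite{HPP,KSS}]\label{thm:m}
Theorems~\ref{thm:p} and~\ref{thm:p3} remain true with $m(n,r)$ in place of $p(n,r)$.
\end{theorem}

\subsection{Earlier proofs}

The upper bound of~\cite{HPP} starts from the entropy method of Linial and Luria~\cite{LL}; see also~\cite{Luria}. It reaches paving matroids by encoding each hyperplane as a chain of consecutive $r$-sets and weighing the even links against the odd ones. Rank~3 requires a separate variational problem. The upper bound of~\cite{KSS} fixes the number of blocks of each size, proves that a random ordering of the blocks leaves quasirandom graphs, and then optimises over these numbers.

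The closest work to our upper bound is Deng's recent paper on subcube partitions~\cite{Deng}. Its Corollary~3.6 has the same form as our Lemma~\ref{lem:upper} and uses the same time-dependent weights. Its Section~2.3 removes rare block sizes by the product estimate that we use in Proposition~\ref{prop:count}. Deng's proof fixes the number of blocks of each size, bounds the entropy of a random ordering, estimates an integral, and optimises. We instead describe one random experiment and show that it produces each of the objects being counted with sufficiently large probability. Independent labels on the blocks make the calculation exact up to a codegree error, and none of those four steps is needed. (A different entropy-free form of the random-ordering argument is given in~\cite{PalPal}.)

The lower bound in~\cite{HPP} is quoted from~\cite{PP}, where it is derived from Bennett and Bohman's analysis of the random greedy matching process~\cite{BB}. The lower bound in~\cite{KSS} also relies on tracking such processes. We prove it directly, using a process in which all vertices are deleted at exactly the same rate. Errors in the degrees then do not affect this rate, and Chebyshev's inequality is the only concentration bound required. Wasting vertices to equalise survival probabilities is a standard device in the R\"odl nibble; see~\cite{AKS}. Counting by the entropy of a weighted greedy process appears in~\cite{KSW}, and discarding the edges at overloaded vertices appears in~\cite{Gupta}.

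\subsection{Organisation of the paper}

Section~\ref{sec:prelim} sets up a weighted hypergraph, and Section~\ref{sec:matchings} counts its matchings. In Section~\ref{sec:paving}, we deduce Theorems~\ref{thm:sk}--\ref{thm:p3}. Section~\ref{sec:general} treats general matroids. The upper bounds do not depend on Section~\ref{ss:lower}.

\section{Preliminaries}\label{sec:prelim}

Fix $r\ge3$, and put
\[
d=r-1,\qquad D=n-r+1,\qquad V=\binom{[n]}{d},\qquad N=|V|,
\]
so that $\frac{1}{n-r+1}\binom nr=N/r$. For $B\subseteq[n]$ with $|B|\ge d$, let $\partial B=\binom Bd\subseteq V$. The blocks $B$ of a $d$-partition are such that the sets $\partial B$ partition~$V$.

Fix also a finite nonempty set $I$ of integers that are at least~$r$. We will use $I=\{r+k\}$ and $I=\{r,r+1\}$. Throughout, $n$ is large, and asymptotic estimates depend only on $r$ and~$I$.

Let $\GG$ be the hypergraph on $V$ with edges $\partial B$, where $|B|\in I$, and let $Q$ be the size of its largest edge. A \emph{matching} is a set of pairwise disjoint edges. Define $x>0$ by
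\begin{equation}\label{eq:x}
\sum_{i\in I}\binom{D}{i-d}x^{\binom id}=1 .
\end{equation}
Then $x=o(1)$ and $\ln(1/x)=O(\ln n)$. Give each edge $C$ the weight $w(C)=x^{|C|}$, and let $W$ be the total weight. Each $d$-set lies in $\binom D{i-d}$ sets of size~$i$. Two distinct $d$-sets lie together in at most $\binom{D-1}{i-d-1}=\frac{i-d}{D}\binom D{i-d}$ such sets. Hence
\begin{equation}\label{eq:deg}
\sum_{C\ni v}w(C)=1\qquad\text{and}\qquad\sum_{C\ni u,v}w(C)=O(1/n)\qquad\text{for all distinct }u,v\in V.
\end{equation}
In particular, $W\le\sum_C|C|w(C)=N$.

Both of our random experiments count time down from an integer~$T$, and at time $j$ they use the weights
\[
a_j(C)=\frac1T\left(\frac{xT}{j}\right)^{|C|}=\frac{w(C)}{T}\left(\frac jT\right)^{-|C|}.
\]
We will need the following weak form of Stirling's formula:
\begin{equation}\label{eq:stirling}
\frac1T\sum_{j=1}^T\ln\frac Tj=1+o(1)\qquad\text{as }T\to\infty.
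\end{equation}

\section{Matchings}\label{sec:matchings}

In this section, we bound the number of matchings of $\GG$ from both sides.

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Uniformly in $U\subseteq V$, the number of matchings of $\GG$ with union $U$ is at most $(\e x)^{-|U|}\e^{W+o(N)}$.
\end{lemma}

\begin{proof}
Let $T=\lceil\ln n\rceil$. Start with the vertex set $U$, and perform rounds $j=T,T-1,\dots,1$. In round~$j$, select each edge $C$ within the current vertex set independently with probability $a_j(C)/(1+a_j(C))$, and then delete the vertices of the selected edges. The output is the set of all selected edges. It suffices to show that each matching $\MM$ with union $U$ is the output with probability at least $(\e x)^{|U|}\e^{-W-o(N)}$, because these probabilities sum to at most~$1$.

For a labelling $\lambda\colon\MM\to[T]$, let $U_j^\lambda$ be the union of the edges of $\MM$ with label at most~$j$. The probability that each round $j$ selects exactly the edges with label $j$ is
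\[
\prod_{A\in\MM}a_{\lambda(A)}(A)\,\prod_{j=1}^T\prod_{C\subseteq U_j^\lambda}\frac{1}{1+a_j(C)}\ \ge\ T^{-|\MM|}\,\e^{F(\lambda)-G(\lambda)},
\]
where
\[
F(\lambda)=\sum_{A\in\MM}|A|\ln\frac{xT}{\lambda(A)}\qquad\text{and}\qquad G(\lambda)=\sum_{j=1}^T\sum_{C\subseteq U_j^\lambda}a_j(C).
\]
Sum over all $T^{|\MM|}$ labellings. With $\lambda$ uniformly random, Jensen's inequality gives
\[
\Prob(\text{the output is }\MM)\ \ge\ \Exp\,\e^{F-G}\ \ge\ \e^{\Exp F-\Exp G}.
\]

By~\eqref{eq:stirling}, $\Exp F=|U|\ln(\e x)+o(N)$. An edge $C\subseteq U$ that meets $\nu(C)$ edges of $\MM$ lies in $U^\lambda_j$ with probability $(j/T)^{\nu(C)}$. Thus
\[
\Exp G=\sum_{C\subseteq U}w(C)\cdot\frac1T\sum_{j=1}^T\left(\frac jT\right)^{\nu(C)-|C|}.
\]
If $\nu(C)=|C|$, then $C$ contributes $w(C)$. Otherwise it contributes at most $T^Qw(C)$, and it contains a pair of vertices from a single edge of~$\MM$. There are at most $QN$ such pairs, so by~\eqref{eq:deg} the edges of this second kind have total weight $O(N/n)$. Hence $\Exp G\le W+O(T^QN/n)=W+o(N)$.
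\end{proof}

\subsection{Lower bound}\label{ss:lower}

We write $\Ent$ for Shannon entropy, with natural logarithms. We use three standard facts: the chain rule, that conditioning does not increase entropy, and that a variable with at most $m$ values has entropy at most $\ln m$ (see~\cite[Section~15.7]{AS}).

\begin{lemma}\label{lem:lower}
The number $Z$ of matchings of $\GG$ is at least $(\e x)^{-N}\e^{W-o(N)}$.
\end{lemma}

\begin{proof}
Let $\eps=(\ln n)^{-2}$ and $T=nN$. The notation $\tO(\cdot)$ hides a constant power of $\ln n$, and hence any constant power of $1/\eps$.

\medskip\noindent\emph{Step 1: the process.}
Start with $U_T=V$, and take steps $j=T,T-1,\dots$ for as long as $j>\eps T$. Given $U_j$, put $t=j/T$ and define the \emph{load} of each $v\in V$ by
\[
L_j(v)=j\sum_{C\ni v,\ C\setminus\{v\}\subseteq U_j}a_j(C)=\sum_{C\ni v,\ C\setminus\{v\}\subseteq U_j}w(C)\,t^{1-|C|}.
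\]
Call an edge $C$ \emph{active} if $C\subseteq U_j$ and $(1-\eps)L_j(v)\le1$ for all $v\in C$. Obtain $U_{j-1}$ from $U_j$ by one of the following mutually exclusive moves.
\begin{itemize}
\item For each active edge $C$: with probability $(1-\eps)a_j(C)$, select $C$ and delete its vertices.
\item For each $v\in U_j$: with probability $\frac1j-(1-\eps)\sum_{\text{active }C\ni v}a_j(C)$, delete only $v$.
\item With the remaining probability, do nothing.
\end{itemize}
The probabilities in the second item are nonnegative by the definition of an active edge. They are chosen so that each vertex of $U_j$ is deleted with probability exactly $1/j$. The first two items therefore have total probability at most $N/j\le\eps$, and the process is well defined. The selected edges form a matching~$\MM$.

\medskip\noindent\emph{Step 2: the probability of selecting an edge.}
Condition on the history before step~$j$. By~\eqref{eq:deg}, two given vertices are both deleted in this step with probability $\tO(1/(nT))$. By inclusion--exclusion, a set $S\subseteq U_j$ with $|S|\le2Q$ thus survives the step with probability
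\[
1-\frac{|S|}{j}+\tO\Bigl(\frac1{nT}\Bigr)=\Bigl(\frac{j-1}{j}\Bigr)^{|S|}\Bigl(1+\tO\Bigl(\frac1{nT}\Bigr)\Bigr),
\]
where we used $j^{-2}=\tO(1/(nT))$. The product over the steps telescopes, so
\begin{equation}\label{eq:survive}
\Prob(S\subseteq U_j)=t^{|S|}\bigl(1+\tO(1/n)\bigr)\qquad\text{for all $S\subseteq V$ with $|S|\le2Q$}.
\end{equation}
It follows from~\eqref{eq:deg} and~\eqref{eq:survive} that $\Exp L_j(v)=1+\tO(1/n)$ and
\[
\Exp\bigl[L_j(v)^2\bigr]=\bigl(1+\tO(1/n)\bigr)\sum_{C,C'\ni v}w(C)w(C')\,t^{1-|C\cap C'|}=1+\tO(1/n).
\]
The last equality holds because, by~\eqref{eq:deg}, the products $w(C)w(C')$ sum to~$1$, and those with $|C\cap C'|\ge2$ sum to $O(1/n)$. So $\Exp[(L_j(v)-1)^2]=\tO(1/n)$, and Chebyshev's inequality gives $\Prob(L_j(v)>1+\eps)=\tO(1/n)$.

Together with~\eqref{eq:survive} and $t>\eps$, this shows that $C$ is active at step $j$ with probability $t^{|C|}(1+\tO(1/n))$. It is therefore selected at step $j$ with probability
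\begin{equation}\label{eq:pi}
\pi_j(C)=\bigl(1+O(\eps)\bigr)\frac{w(C)}{T}.
\end{equation}

\medskip\noindent\emph{Step 3: counting.}
Let $X_j$ be the edge selected at step $j$, or $*$ if there is none, and let $X$ be the sequence of all $X_j$. Given the history, the law of $X_j$ depends only on~$U_j$. If $\sigma\le\eps$ is the conditional probability of selecting an edge, then the value $*$ contributes $(1-\sigma)\ln\frac1{1-\sigma}\ge(1-\eps)\sigma$ to the entropy of this law. By the chain rule,
\[
\Ent(X)\ge\sum_j\Ent(X_j\mid U_j)\ge\sum_{j}\sum_C\pi_j(C)\Bigl(\ln\frac1{a_j(C)}+1-\eps\Bigr).
\]
On the other hand, $X$ is determined by $\MM$ and the times at which its edges were selected. Hence $\Ent(X)\le\ln Z+\Exp|\MM|\ln T$. As $\Exp|\MM|=\sum_j\sum_C\pi_j(C)$, we obtain
\[
\ln Z\ge\sum_j\sum_C\pi_j(C)\Bigl(|C|\ln\frac{j}{xT}+1-\eps\Bigr).
\]
The expression in parentheses is $O(\ln n)$. So~\eqref{eq:pi} and $\sum_C|C|w(C)=N$ yield
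\[
\ln Z\ge\frac1T\sum_{\eps T<j\le T}\Bigl(N\ln\frac jT-N\ln x+W\Bigr)-O(\eps N\ln n).
\]
Extending the sum to all $j\in[T]$ increases the right-hand side by at most $O(\eps N\ln n)=o(N)$. Now~\eqref{eq:stirling} gives $\ln Z\ge W-N\ln(\e x)-o(N)$.
\end{proof}

\section{Paving matroids}\label{sec:paving}

In this section, we prove Theorems~\ref{thm:sk}--\ref{thm:p3}.

\subsection{From matchings to $d$-partitions}

\begin{proposition}\label{prop:count}
Let $I\cup\{d\}\subseteq K\subseteq\{d,\dots,n\}$, and let $p_K$ be the number of $d$-partitions of $[n]$ with all block sizes in~$K$. If
\[
R:=\sum_{i\in K\setminus I}\binom ni(\e x)^{\binom id}=o(N),
\]
then $\ln p_K=W-N\ln(\e x)+o(N)$.
\end{proposition}

\begin{proof}
Distinct matchings of $\GG$ give distinct $d$-partitions with block sizes in $I\cup\{d\}$, so the lower bound follows from Lemma~\ref{lem:lower}.

For the upper bound, first choose the family $\LL$ of blocks whose sizes are not in~$I$. The other blocks correspond to a matching of $\GG$ whose union is a prescribed set of $N-\sum_{B\in\LL}|\partial B|$ vertices. By Lemma~\ref{lem:upper},
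\[
p_K\le(\e x)^{-N}\e^{W+o(N)}\sum_{\LL}\prod_{B\in\LL}(\e x)^{|\partial B|}.
\]
Even if $\LL$ ranges over all families of sets with sizes in $K\setminus I$, the sum is only
\[
\prod_{B\,:\,|B|\in K\setminus I}\bigl(1+(\e x)^{|\partial B|}\bigr)\le\e^{R}.\qedhere
\]
\end{proof}

\subsection{Partial Steiner systems}

\begin{proof}[Proof of Theorem~\ref{thm:sk}]
Take $I=\{r+k\}$ and $K=\{d,r+k\}$. Every edge of $\GG$ has size $Q=\binom{r+k}{k+1}$, so $x^{-Q}=\binom D{k+1}$ and $W=N/Q$. Since $R=N\e x=o(N)$, Proposition~\ref{prop:count} gives
\[
\ln s_k(n,r)=\frac NQ\Bigl(\ln\binom D{k+1}+1-Q\Bigr)+o(N).\qedhere
\]
\end{proof}

\subsection{Blocks of arbitrary size}

\begin{proof}[Proof of Theorems~\ref{thm:p} and~\ref{thm:p3}]
Take $I=\{r,r+1\}$ and $K=\{d,\dots,n\}$. With $z=Dx^r$, equation~\eqref{eq:x} reads
\begin{equation}\label{eq:z}
z+\binom D2\Bigl(\frac zD\Bigr)^{(r+1)/2}=1.
\end{equation}
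In particular, $z\le1$, so $x=O(n^{-1/r})$.

To bound $R$, let $b_i=n^i(\e x)^{\binom id}$. Then $b_{r+1}=O(n^{(r+1)/2})=O(N)$. For $i\ge r+1$, we have $\binom{i+1}d-\binom id=\binom i{r-2}\ge\binom{r+1}{3}\ge r+1$, and hence
\[
b_{i+1}/b_i\le n(\e x)^{r+1}=O(n^{-1/r}).
\]
Thus $R\le N\e x+\sum_{i\ge r+2}b_i=o(N)$, and Proposition~\ref{prop:count} applies.

At each vertex, the edges of size $r$ have total weight $z$, and those of size $\binom{r+1}2$ have total weight $1-z$. So $W=Nz/r+N(1-z)/\binom{r+1}{2}$, and
\[
\ln p(n,r)=\frac Nr\Bigl(\ln D-\ln z-r+z+\frac{2(1-z)}{r+1}+o(1)\Bigr).
\]
If $r\ge4$, the second term in~\eqref{eq:z} is $o(1)$. Then $z\to1$, which gives Theorem~\ref{thm:p}. If $r=3$, then $z+z^2/2=1+o(1)$. Then $z\to\sqrt3-1$, which gives Theorem~\ref{thm:p3}.
\end{proof}

\section{General matroids}\label{sec:general}

In this section, we prove Theorem~\ref{thm:m}. The following inequality was obtained in~\cite{PP} from the theory of matroid erections.

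\begin{lemma}\label{lem:trunc}
If $n\ge r\ge3$, then $m(n,r)\le m(n,r-1)\,p(n,r)$.
\end{lemma}

\begin{proof}
Let $M$ be a matroid of rank $r$ on $[n]$. For $B\subseteq[n]$, let $\widehat B$ be the union of the closures $\cl(S)$ of the $(d-1)$-subsets $S$ of~$B$. The map $B\mapsto\widehat B$ depends only on the truncation of $M$ to rank~$d$.

In each hyperplane $H$, extend a basis of $H$ to a maximal set $B_H\subseteq H$ all of whose $d$-subsets are independent. By maximality, each element of $H\setminus B_H$ lies in the closure of a $(d-1)$-subset of~$B_H$. Therefore $\widehat{B_H}=H$.

An independent $d$-set lies in only one hyperplane, so the sets $B_H$, together with the $d$-sets that they do not cover, form a $d$-partition. Each block $B$ has rank at most $d$, so $\widehat B$ lies in a hyperplane. The hyperplanes of $M$ are thus the maximal sets of the form $\widehat B$ with $B$ a block. Hence the truncation and the $d$-partition determine~$M$.
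\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
A matroid of rank~2 is determined by its loops and parallel classes, so $m(n,2)\le(n+1)^n$. By Lemma~\ref{lem:trunc} and Theorems~\ref{thm:p} and~\ref{thm:p3},
\[
0\le\ln m(n,r)-\ln p(n,r)\le n\ln(n+1)+\sum_{i=3}^{r-1}\ln p(n,i)=O(n^{r-2}\ln n)=o(N).\qedhere
\]
\end{proof}

\section{Final remarks}

The difference between rank~3 and higher ranks is visible in~\eqref{eq:z}. The hyperplanes of size $r+1$ carry weight of order $n^{(3-r)/2}$ at each vertex, which tends to zero exactly when $r\ge4$. Larger hyperplanes are negligible in every rank $r\ge3$.

We have worked at the precision of~\cite{HPP}. For $r\ge4$, Lee~\cite{Lee} has recently found the next term of $\ln m(n,r)$, which has order $n^{r-1-1/r}$, by a finer analysis of both the greedy process and the entropy bound. The argument given here does not recover that term.

\begin{thebibliography}{99}

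\bibitem{AKS} N.~Alon, J.~H.~Kim, and J.~Spencer. Nearly perfect matchings in regular simple hypergraphs. \emph{Israel J. Math.} 100 (1997), 171--187.

\bibitem{AS} N.~Alon and J.~H.~Spencer. \emph{The Probabilistic Method}, third edition. Wiley, 2008.

\bibitem{BB} P.~Bennett and T.~Bohman. A natural barrier in random greedy hypergraph matching. \emph{Combin. Probab. Comput.} 28 (2019), 816--825.

\bibitem{BF} P.~Bennett and A.~Frieze. Binomial random matroids. arXiv:2603.10293, 2026.

\bibitem{Deng} J.~Deng. Counting subcube partitions with a bound on the dimension. arXiv:2612.24354, 2026.

\bibitem{Gupta} A.~Gupta. A rate for the average vacancy of uniformly random matchings in linear hypergraphs. arXiv:2609.26133, 2026.

\bibitem{HPP} R.~van der Hofstad, R.~Pendavingh, and J.~van der Pol. The number of partial Steiner systems and $d$-partitions. \emph{Advances in Combinatorics} 2022:2. arXiv:1811.11810.

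\bibitem{KSW} M.~Kwan, R.~Safavi, and Y.~Wang. Counting perfect matchings in Dirac hypergraphs. \emph{Combinatorica} 46 (2026), Article~5.

\bibitem{KSS} M.~Kwan, A.~Sah, and M.~Sawhney. Enumerating matroids and linear spaces. \emph{C. R. Math. Acad. Sci. Paris} 361 (2023), 565--575. arXiv:2112.03788.

\bibitem{Lee} H.~Lee. Matching statistics in regular hypergraphs and applications. arXiv:2611.17197, 2026.

\bibitem{LL} N.~Linial and Z.~Luria. An upper bound on the number of Steiner triple systems. \emph{Random Structures Algorithms} 43 (2013), 399--406.

\bibitem{Luria} Z.~Luria. New bounds on the number of $n$-queens configurations. arXiv:1705.05225, 2017.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}, second edition. Oxford University Press, 2011.

\bibitem{PalPal} C.~Palmer and D.~P\'alv\"olgyi. At most $3.55^n$ stable matchings. arXiv:2011.00915, 2020.

\bibitem{PP} R.~Pendavingh and J.~van der Pol. Enumerating matroids of fixed rank. \emph{Electron. J. Combin.} 24(1) (2017), Paper~1.8.

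\end{thebibliography}

\end{document}
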